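\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\De}{\mathbb{D}_{*}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\QD}{QD}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Direct Proof of the Classification of\\ One Point Quadrature Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graven and Makarov classified the quadrature domains with one simple node $w_0\neq0$ and a complex charge $\alpha\notin[0,\infty)$. Such domains exist exactly when $|w_0|^2+2\Re\alpha>2|\alpha|$, and they then form a single nested family which ends in a $(3,2)$ cusp. We give a short self-contained proof. A normal families argument shows that each of these domains is simply connected. The classification then comes down to one quadratic equation and the sign of one function of a real variable.
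\end{abstract}

\section{Introduction}
This note gives an elementary proof of the classification of one point quadrature domains with complex charge, due to Graven \& Makarov \cite[\S2]{GM}. It is stated below as Theorem \ref{thm:main}. The weighted domains of \cite[\S\S3--4]{GM} are not considered here.

A quadrature domain (QD) is a domain over which the integral of an analytic function is determined by finitely many of its values and derivatives \cite{Davis,AS}. The model is the disk, with its mean value property. For a bounded domain with a single node the coefficient, or \emph{charge}, is the area, so it is positive. Unbounded domains allow other charges, and their complements include the Joukowsky airfoils \cite[\S1]{LM}. The case of positive charge is well known from the Ginibre ensemble with a point charge \cite{BBLM}.

The proof in \cite{GM} combines several theories. Simple connectivity is quoted from \cite{LM}, and goes back to Gustafsson's work on the Schottky double \cite{Gus}. The Riemann map is found with the Faber transform. Existence, uniqueness and monotonicity come from local droplets, Frostman's theorem and backward Hele-Shaw chains. The cusp and the smoothness of the earlier boundaries come from the Whitney--Graustein theorem and a maximality result of Chang \cite{Chang}. Graven's thesis \cite{Graven} likewise relies on the Faber transform and logarithmic potential theory.

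We use none of these tools, nor any boundary regularity theorem. Only textbook complex analysis and the degree of a self-map of the sphere are assumed. The main simplification is the choice of parameter. We fix the conformal position of the node, rather than the area or the conformal radius. The equation for the charge is then solved by a single square root, and the Riemann map turns out to be univalent for exactly as long as the area keeps increasing.

Several ingredients are borrowed, although all are proved below. Lemma \ref{lem:schwarz} and the reflection step in Lemma \ref{lem:map} are classical \cite{Davis,AS,LM}. The form of the Riemann map, the equation for the charge, and a version of the univalence criterion appear in other coordinates in \cite{GM}. Equation \ref{eqn:PG} is the Polubarinova--Galin equation, whose link with the Schwarz function is also classical \cite{Richardson,GV}. Iterating the Schwarz reflection to control connectivity is an idea of Lee \& Makarov \cite{LM}, following Khavinson \& \'Swi\k{a}tek \cite{KS}; it was developed further by Rashmita \& Mukherjee \cite{RM}. Lemma \ref{lem:connected} is a short argument in this spirit, made possible by the fact that our reflection can be inverted.

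The remainder of Section 1 recalls the definitions and the Schwarz function. Section \ref{sec:class} states and proves the classification.

\medskip
\emph{General notation:} $\D_R=\{|z|<R\}$, $\D=\D_1$, and $\De=\{|z|>1\}\cup\{\infty\}$. We write $\Cl$ and $\Int$ for closure and interior in the sphere $\Ch$, and $f^{\#}(z)=\overline{f(1/\overline z)}$. Area is normalized by $dA=dx\,dy/\pi$, and $\oint$ includes the factor $1/2\pi i$. The space $\A(\Omega)$ consists of the functions analytic in $\Omega$ and continuous on $\Cl(\Omega)$, and $\A_0(\Omega)$ of those which also vanish at $\infty$.

\subsection{One Point Quadrature Domains}
We adopt the conventions of \cite{LM,GM}. Every domain $\Omega\subsetneq\Ch$ is assumed to satisfy $\Omega=\Int\Cl(\Omega)$. It is either bounded or contains $\infty$; in the second case it is called \emph{unbounded}, and $\int_\Omega$ means $\lim_{R\to\infty}\int_{\Omega\cap\D_R}$. For unbounded $\Omega$ we put
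$$K=\Ch\setminus\Omega,\qquad t=A(K).$$
Thus $K$ is a nonempty compact subset of $\C$ with $K=\Cl(\Int K)$.

\begin{definition}
We write $\Omega\in\QD\left(\frac{\alpha}{w-w_0}\right)$ if $w_0\in\Omega\cap\C$ and
\begin{equation}\label{eqn:QI}
\int_\Omega f\,dA=\alpha f(w_0)
\end{equation}
for all $f\in\A(\Omega)$ when $\Omega$ is bounded, and for all $f\in\A_0(\Omega)$ when $\Omega$ is unbounded.
\end{definition}
The right side is the value of $\oint_{\partial\Omega}f(w)\frac{\alpha}{w-w_0}dw$ given by residues, which explains the notation.

\subsection{The Schwarz Function}
\begin{lemma}\label{lem:schwarz}
Let $\Omega$ be unbounded and let $w_0\in\Omega\cap\C$.
\begin{enumerate}
\item If $\Omega\in\QD\left(\frac{\alpha}{w-w_0}\right)$, then there is a continuous map $S:\Ch\to\Ch$ such that $S(w)=\overline w$ on $K$, $\lim_{w\to\infty}wS(w)=\alpha+t$, and
\begin{equation}\label{eqn:S}
S(w)-\frac{\alpha}{w-w_0}\in\A_0(\Omega).
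\end{equation}
\item Suppose $\Omega=\varphi(\De)$, where $\varphi$ is rational, injective on $\Cl(\De)$, and fixes $\infty$. If some function $S$ satisfies Equation \ref{eqn:S} and equals $\overline w$ on $\partial\Omega$, then $\Omega\in\QD\left(\frac{\alpha}{w-w_0}\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:schwarz}]
\textbf{(1)} The Cauchy transform $C(w)=\int_K\frac{dA(\xi)}{w-\xi}$ is continuous on $\Ch$ and analytic in $\Omega$, and $wC(w)\to t$ at $\infty$. Set $S(w)=C(w)+\frac{\alpha}{w-w_0}$. For $w\in\Int K$ we may take $f(\xi)=\frac1{w-\xi}$ in Equation \ref{eqn:QI}. This gives $S(w)=\lim_{R\to\infty}\int_{\D_R}\frac{dA(\xi)}{w-\xi}=\overline w$. By continuity the same holds on all of $K$.

\textbf{(2)} Let $f\in\A_0(\Omega)$ and let $R$ be large. Green's formula, applied outside the curve $\varphi(\partial\D_{1+\epsilon})$ with $\epsilon\to0$, gives
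$$\int_{\Omega\cap\D_R}f\,dA=\oint_{\partial\Omega}f(w)S(w)\,dw+R^2\oint_{\partial\D_R}\frac{f(w)}{w}\,dw.$$
The last integral is $f(\infty)=0$. The first one on the right is $\alpha f(w_0)$, since $fS=O(w^{-2})$ at $\infty$.
\end{proof}

\section{Classification of One Point QDs}\label{sec:class}
We say that a curve has a \emph{$(3,2)$ cusp} at a point if, after a similarity, it is parametrized there by $\theta\mapsto\theta^2+c\theta^3+O(\theta^4)$ with $c\notin\R$.

\begin{theorem}[Graven \& Makarov \cite{GM}]\label{thm:main}
Let $\alpha\in\C\setminus[0,\infty)$ and $w_0\neq0$. The class $\QD\left(\frac{\alpha}{w-w_0}\right)$ is nonempty if and only if
$$|w_0|^2+2\Re\alpha>2|\alpha|.$$
When this holds, there is $t_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item The class equals $\{\Omega_t\}_{0<t\leq t_*}$, where $\Omega_t$ is an unbounded simply connected domain whose complement has area $t$. The domains $\Omega_t$ decrease with $t$, and their Riemann maps depend continuously on $t$, uniformly on $\Cl(\De)$ in the spherical metric.
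\item For $t<t_*$, $\partial\Omega_t$ is a nonsingular analytic Jordan curve. The Jordan curve $\partial\Omega_{t_*}$ has exactly one singular point, which is a $(3,2)$ cusp.
\end{enumerate}
\end{theorem}

Taking $f=1$ in Equation \ref{eqn:QI} shows that the class has no bounded members. Replacing $\Omega$ by $\Omega/w_0$ moves the node to $1$ and divides $\alpha$ and $t$ by $|w_0|^2$. So from now on \emph{$w_0=1$ and $\Omega$ is unbounded}. The proof describes the family explicitly.

\begin{corollary}\label{cor:explicit}
Write $\alpha=a+ib$. The domains $\Omega_t$ are the images of $\De$ under the maps
\begin{equation}\label{eqn:phi}
\varphi(z)=\mu rz+(1-s)(1-\mu)\frac{z}{z-r},\qquad r=\sqrt s,
\end{equation}
for $0<s\leq s_*$, where
\begin{equation}\label{eqn:mu}
\mu=\frac{1+s+m}{2}-\frac{ib}{1-s},\qquad m=\sqrt{4a+(1-s)^2-\frac{4b^2}{(1-s)^2}},\qquad t=s(s+m),
\end{equation}
and $s_*$ is the only zero of $dt/ds$ on the subinterval of $(0,1)$ where the radicand is positive.
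\end{corollary}

The three lemmas which follow require only $\alpha\neq0$.

\subsection{Simple Connectivity}
\begin{lemma}\label{lem:connected}
Every unbounded $\Omega\in\QD\left(\frac{\alpha}{w-1}\right)$ is simply connected.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:connected}]
The reflection $\sigma=\overline S$ is continuous on $\Ch$, is the identity on $K$, and is antiholomorphic in $\Omega$. Hence $\sigma:\sigma^{-1}(\Omega)\to\Omega$ is a proper antiholomorphic map. It takes the value $\infty$ exactly once, so it is a bijection. Let $\tau:\Omega\to\Omega$ be its inverse.

We claim that some subsequence of the iterates $\tau^{2n}$ converges locally uniformly to a constant $p$. Counting preimages of $\infty$ shows that $\sigma:\Ch\to\Ch$ has degree $-1$. A point of $\Int K$ is its own preimage with local degree $+1$, so it has another preimage, necessarily in $\Omega$. Therefore the open set $O=\Omega\cap\sigma^{-1}(\Int K)$ is nonempty. Since $O$ misses $\tau(\Omega)$ and $\tau$ is injective, the sets $\tau^n(O)$ are pairwise disjoint. The holomorphic maps $\tau^{2n}$ omit $\Int K$, so by Montel's theorem a subsequence converges to some $g$. If $g$ were nonconstant and $w\in O$, then by Hurwitz's theorem $g(w)$ would lie in infinitely many of the sets $\tau^{2n}(O)$. This proves the claim.

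Now suppose that $K$ is the disjoint union of two nonempty compact sets $K_1$ and $K_2$. The compact set
$$\Gamma=\left\{w:\dist(w,K_1)=\tfrac12\dist(K_1,K_2)\right\}\subset\Omega$$
meets every path in $\Ch$ from $K_1$ to $K_2$. If $\gamma$ is such a path, then so is $\sigma^{n}\circ\gamma$. Hence $\gamma$ meets $\sigma^{-n}(\Gamma)=\tau^n(\Gamma)$ for every $n$, and so $\gamma$ passes through $p$. But $K_1$ and $K_2$ have interior points, so they can be joined in $\Ch\setminus\{p\}$. This contradiction shows that $K$ is connected.
\end{proof}

\subsection{The Riemann Map}
In this subsection and the next, the parameters $0<s<1$ and $\mu\in\C\setminus\{0,1\}$ in Equation \ref{eqn:phi} are independent.

\begin{lemma}\label{lem:map}
Every unbounded $\Omega\in\QD\left(\frac{\alpha}{w-1}\right)$ has a Riemann map $\varphi:\De\to\Omega$ of the form \ref{eqn:phi}, with
\begin{equation}\label{eqn:charge}
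\alpha=(\mu-s)(\overline\mu-1),
\end{equation}
and $t=s(2\Re\mu-1)$. Conversely, if a map of the form \ref{eqn:phi} is injective on $\Cl(\De)$ and satisfies Equation \ref{eqn:charge}, then $\varphi(\De)\in\QD\left(\frac{\alpha}{w-1}\right)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:map}]
By Lemma \ref{lem:connected} there is a conformal map $\varphi:\De\to\Omega$ fixing $\infty$. After a rotation of $z$, we have $\varphi(1/r)=1$ for some $r\in(0,1)$. Put $s=r^2$. As $|z|\to1$, $\varphi(z)$ approaches $\partial\Omega$, so $S\circ\varphi-\overline\varphi\to0$. Thus the imaginary parts of $\varphi+S\circ\varphi$ and $i(\varphi-S\circ\varphi)$ tend to $0$. By the reflection principle both extend to rational functions which are real on $\partial\D$. Hence $\varphi$ is rational and
\begin{equation}\label{eqn:sharp}
\varphi^{\#}=S\circ\varphi.
\end{equation}
By Equation \ref{eqn:S}, this means that $\varphi(0)=0$ and that the only pole of $\varphi$ besides $\infty$ is a simple one at $r$. So $\varphi(z)=\mu rz+\nu z/(z-r)$ with $\mu,\nu\neq0$, and $\varphi(1/r)=1$ gives $\nu=(1-s)(1-\mu)$.

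For any map of the form \ref{eqn:phi},
$$\varphi^{\#}(z)=\frac{\overline\mu r}{z}+\frac{(1-s)(1-\overline\mu)}{1-rz},\qquad\varphi(1/r)=1,\qquad\varphi'(1/r)=\frac{r(\mu-s)}{1-s}.$$
If $\varphi$ is univalent in $\De$, then $\varphi^{\#}\circ\varphi^{-1}$ therefore vanishes at $\infty$, and its only pole in $\varphi(\De)$ is a simple one at $1$, with residue $(\mu-s)(\overline\mu-1)$. This proves Equation \ref{eqn:charge}. It also proves the converse, by Lemma \ref{lem:schwarz}(2). Finally,
$$\alpha+t=\lim_{z\to\infty}\varphi(z)\varphi^{\#}(z)=|\mu|^2-(1-s)\mu,$$
and subtracting Equation \ref{eqn:charge} gives the formula for $t$.
\end{proof}

\subsection{Univalence and Cusps}
\begin{lemma}\label{lem:univalence}
The map \ref{eqn:phi} is univalent in $\De$ if and only if
\begin{equation}\label{eqn:univalence}
|\mu|-|\mu-1|\geq r.
\end{equation}
In that case $2\Re\mu>1+s$, and $\varphi$ is injective on $\Cl(\De)$. If the inequality is strict, then $\varphi'\neq0$ on $\partial\D$. If equality holds, then $\varphi'$ has exactly one zero on $\partial\D$, and it produces a $(3,2)$ cusp.
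\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:univalence}]
Subtracting two values of $\varphi$, we find
\begin{equation}\label{eqn:iota}
\varphi(\zeta)-\varphi(z)=\mu r\,\frac{(\zeta-z)(\zeta-\iota(z))}{\zeta-r},\qquad
\iota(z)=\frac r\mu+\frac{1-\mu}{\mu}\cdot\frac{1-rz}{z-r}.
\end{equation}
So the M\"obius involution $\iota$ exchanges the two preimages of each point, and its fixed points are the critical points of $\varphi$. As $\frac{1-rz}{z-r}$ maps $\De$ onto $\D$, the set $B=\iota(\De)$ is the open disk with center $r/\mu$ and radius $|\mu-1|/|\mu|$. The map $\varphi$ is univalent in $\De$ exactly when $B\subset\D$, which is inequality \ref{eqn:univalence}. Squaring $|\mu-1|\leq|\mu|-r$ and using $|\mu|>r$, we obtain
\begin{equation}\label{eqn:re}
2\Re\mu\geq 1-s+2r|\mu|>1+s.
\end{equation}

If inequality \ref{eqn:univalence} is strict, then $\Cl(B)$ and $\Cl(\De)$ are disjoint, so $\varphi$ is injective and has no critical points on $\Cl(\De)$. If equality holds, these two closed disks meet only at $z_*=\overline\mu/|\mu|$. Since $\iota$ exchanges them, it fixes $z_*$. So $\varphi$ is still injective on $\Cl(\De)$, and $z_*$ is its only critical point there. By Equation \ref{eqn:iota},
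$$\varphi(z_*e^{i\theta})-\varphi(z_*)=-\frac{4\mu rz_*^2\sin^2(\theta/2)}{z_*-re^{-i\theta}}=-\frac{\mu rz_*^2}{z_*-r}\left(\theta^2-\frac{ir}{z_*-r}\,\theta^3+O(\theta^4)\right).$$
Inequality \ref{eqn:re} gives $\Re z_*>r$, so $ir/(z_*-r)$ is not real, and the cusp has type $(3,2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:explicit}}
By Lemmas \ref{lem:map} and \ref{lem:univalence}, it remains to study the pairs $(s,\mu)$ which satisfy both \ref{eqn:charge} and \ref{eqn:univalence}. We use the following fact twice.
\begin{itemize}
\item[$(\ast)$] A continuous function on an interval which has a negative derivative at each of its zeros has at most one zero. It is positive before that zero and negative after it.
\end{itemize}

\subsubsection{Existence Criterion}
Write $\alpha=a+ib$, $\rho=1-s$, and $\mu=\frac12(1+s+m)+iy$ with $m,y$ real. Univalence forces $m>0$, by Lemma \ref{lem:univalence}. Equation \ref{eqn:charge} becomes $\alpha=(m/2)^2-(\rho/2+iy)^2$, that is,
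$$y=-\frac b\rho,\qquad m^2=M(s):=4a+\rho^2-\frac{4b^2}{\rho^2}.$$
So $s$ determines $\mu$ and $t$, by the formulae \ref{eqn:mu}. The function $M$ is strictly decreasing on $[0,1)$, and
$$M(0)=\left(1+2a-2|\alpha|\right)\left(1+2a+2|\alpha|\right),$$
where the second factor is positive. Hence there are no domains unless $1+2a>2|\alpha|$.

Assume this inequality from now on. Since $\alpha\notin[0,\infty)$, $M$ is negative near $s=1$. Thus $M$ has a unique zero $s_1\in(0,1)$, and the candidates are the maps $\varphi=\varphi_s$ given by \ref{eqn:phi} and \ref{eqn:mu} for $0<s<s_1$.

\subsubsection{The One-Parameter Family and Its Endpoint}
Let a dot denote $d/ds$. On $(0,s_1)$ define
$$N=\rho+\frac{4b^2}{\rho^3}=-m\dot m,\qquad G=\frac{m^2}{s}+2m-N.$$
The function $G$ governs both the area and univalence. Indeed, differentiating $t=s(s+m)$ gives
\begin{equation}\label{eqn:tdot}
\dot t=\frac sm\,G.
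\end{equation}
Also $|\mu|^2-|\mu-1|^2=m+s$ and $2|\mu|^2+2|\mu-1|^2=(m+s)^2+1+4y^2$, so
$$\Big(\big(|\mu|-|\mu-1|\big)^2-s\Big)\Big(\big(|\mu|+|\mu-1|\big)^2-s\Big)=\rho(m+s)^2-s\rho-4sy^2=s\rho\,G.$$
The second factor on the left is at least $1-s>0$, and $|\mu|>|\mu-1|$. Therefore \emph{$G$ has the same sign as $|\mu|-|\mu-1|-r$}.

Now $G\to+\infty$ as $s\to0$, and $G\to-N(s_1)<0$ as $s\to s_1$. At any zero of $G$ we have $N>2m$. Since $m^2/s$ is decreasing and $\dot N\geq-1$, at such a point
$$\dot G\leq2\dot m-\dot N\leq-\frac{2N}{m}+1<0.$$
By $(\ast)$, $G$ has exactly one zero $s_*$, with $G>0$ before it and $G<0$ after it.

Lemmas \ref{lem:map} and \ref{lem:univalence} now show that $\QD\left(\frac{\alpha}{w-1}\right)$ consists exactly of the domains $\varphi_s(\De)$ with $0<s\leq s_*$. In particular it is nonempty. The boundary is a nonsingular analytic Jordan curve for $s<s_*$, and acquires a single $(3,2)$ cusp at $s=s_*$. By Equation \ref{eqn:tdot}, $s\mapsto t$ is an increasing homeomorphism of $(0,s_*]$ onto $(0,t_*]$, where $t_*=t(s_*)$. So there is exactly one domain $\Omega_t$ for each $t\in(0,t_*]$. Continuity in $t$ is evident from \ref{eqn:phi} and \ref{eqn:mu}.

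\subsubsection{Monotonicity}
Let $0<s<s_*$, and consider the rational function $J=z\big(\varphi'\dot\varphi^{\#}-\dot\varphi\,(\varphi^{\#})'\big)$. On $\partial\D$ it equals $2\Re(\dot\varphi\,\overline{z\varphi'})$. Differentiating Equation \ref{eqn:sharp} in $z$ and in $s$ gives $J=z\varphi'\cdot(\dot S\circ\varphi)$ in $\De$. The pole of $S$ and its residue do not depend on $s$, so $\dot S$ is analytic in $\Omega$; moreover $w\dot S(w)\to\dot t$ at $\infty$. Thus $J$ is analytic on $\Cl(\De)$, real on $\partial\D$, and equal to $\dot t$ at $\infty$. It is therefore constant:
\begin{equation}\label{eqn:PG}
2\Re\left(\dot\varphi\,\overline{z\varphi'}\right)=\dot t>0\qquad\text{on }\partial\D.
\end{equation}

This says that the boundary moves into $\Omega$. To conclude, fix $w\in\C$, and let $R(s)$ be the larger modulus of the two solutions of $\varphi_s(z)=w$. Then $R$ is continuous on $(0,s_*]$, and $w\in\varphi_s(\De)$ if and only if $R(s)>1$. Suppose $R(s)=1$ with $s<s_*$. By Lemma \ref{lem:univalence}, one solution $z$ is simple and lies on $\partial\D$, while the other lies in $\D$. Implicit differentiation and Equation \ref{eqn:PG} give
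$$\dot R=\Re\frac{\dot z}{z}=-\Re\frac{\dot\varphi}{z\varphi'}=-\frac{\dot t}{2|\varphi'|^2}<0.$$
By $(\ast)$ and continuity at $s_*$, once $R\leq1$ it remains so. Hence $\Omega_t$ decreases with $t$. \qed

\subsection{Real Charges}
The formulae simplify when $b=0$. If $-\frac14<\alpha<0$, then Equation \ref{eqn:charge} gives $s<\mu<1$, so the cusp forms when $2\mu-1=r$. Hence $t_*=r^3$, where $r\in(0,1)$ solves $(1-r)^2(1+2r)=-4\alpha$.

If $\alpha>0$, the same argument applies to the unbounded members of the class, except that $M$ has no zero. Here $m>\rho=N$, so $G>0$ on all of $(0,1)$ and no cusp forms. The unbounded domains make up a nested family with smooth boundaries, indexed by $0<t<1+2\sqrt\alpha$. This agrees with the critical time in \cite[\S2.1]{GM}.

\end{document}
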